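# Vector calculus for Dirichlet spaces with semibounded Ricci distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Hessians, covariant derivatives and a Ricci measure on a quasi-regular, strongly local Dirichlet space whose Ricci curvature is bounded from below by a quasi-local distribution $\kappa$. We only require the Schrödinger form $\mathcal E+\kappa$ to be bounded from below. This removes the Kato condition from Braun's vector calculus and covers every tamed space, as well as spaces which are not tamed. We also prove the Hess–Schrader–Uhlenbrock inequality in this generality, and the self-improvement of the Bakry–Émery condition for all $2$-moderate distributions.

## 0. Introduction

**Background.** Using the self-improvement of Bochner's inequality [3, 19], Gigli [12] developed a second order calculus on $\mathrm{RCD}(K,\infty)$ spaces. Erbar, Rigoni, Sturm and Tamanini [9] introduced *tamed spaces*, where the constant $K$ is replaced by a moderate distribution $\kappa$. Braun [4] extended Gigli's calculus to the case where $\kappa$ is a signed measure in the extended Kato class. His main result [4, Thm. 8.9] is the existence of a finite, nonnegative *$\kappa$-Ricci measure*, which depends continuously on vector fields of finite Hodge energy.

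Kuwae [15] and Esaki, Xu and Kuwae [10] work with signed measures such that $\kappa^+$ is of Dynkin class and $2\kappa^-$ is of extended Kato class. In that setting, [15] proves the Hess–Schrader–Uhlenbrock inequality. To our knowledge these are the weakest hypotheses under which the calculus has been available. The recent work [5] also assumes the extended Kato condition.

These hypotheses provide three things: $\kappa$ is a measure, it is form bounded with a constant below $1$, and the heat flow produces an algebra of functions with bounded gradient. It is suggested in [4] that the extended Kato class may be about the largest one that supports such a calculus. However, it excludes the Ricci bounds from [9, 20] that are not measures, as well as curvature of Hardy type.

**Objective.** We show that none of the three properties is needed for the Ricci measure. Let $(M,\mathcal E,\mathfrak m)$ be a quasi-regular, strongly local Dirichlet space with carré du champ. Write $\mathcal E(f)=\int|\nabla f|^2$, with domain $\mathcal F$, generator $\Delta$ and heat flow $P_t=e^{t\Delta}$. Integrals are taken over $M$ with respect to $\mathfrak m$ unless indicated otherwise.

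A quasi-local distribution $\kappa$ is *semibounded* if the form
$$\mathcal E^\kappa(\phi)=\mathcal E(\phi)+\langle\kappa,\phi^2\rangle$$
is bounded from below in $L^2$ on quasi-locally supported functions. The form is then closable (Proposition 1.2), and $P_t^\kappa$ denotes the semigroup of its closure. We call $\kappa$ *moderate* if in addition $\sup_{t\le1}\|P^\kappa_t\|_{\infty\to\infty}<\infty$. We consider two conditions.

- **(A$_1$)** $\kappa$ is semibounded, and $|\nabla P_tf|\le P_t^\kappa|\nabla f|$ for all $f\in\mathcal F$ and $t>0$.
- **(A$_2$)** $2\kappa$ is moderate, and $|\nabla P_tf|^2\le P_t^{2\kappa}|\nabla f|^2$ for all $f\in\mathcal F$ and $t>0$.

By [9, Sec. 2], the Feynman–Kac semigroup of a moderate distribution is associated with the relaxation of the above form. By [9, Thms. 3.4, 3.6], the conditions $\mathrm{BE}_q(\kappa,\infty)$ are equivalent to the corresponding gradient estimates. Hence every tamed space satisfies (A$_1$). The standing assumptions of [4, 10, 15] imply both (A$_1$) and (A$_2$). Our normalization is that of [4].

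**Ricci curvature.** We identify vector fields with $1$-forms and put
$$\mathcal T=\{f\in D(\Delta)\cap L^\infty:\Delta f\in\mathcal F\cap L^\infty\}.$$
Let $\mathrm{Reg}$ be the span of the fields $g\nabla f$ with $f\in\mathcal T$, $g\in(\mathcal F\cap L^\infty)+\mathbb R$ and $|\nabla g||\nabla f|\in L^2$. With $\mathrm d(g\nabla f)=\nabla g\wedge\nabla f$, the Hodge energy is
$$\mathcal E_{\rm con}(X)=\int|\mathrm dX|^2+(\operatorname{div}X)^2.$$
Below, $L^2_{\rm loc}$ and distributions are understood quasi-locally, as in Section 1.

**Theorem 0.1.** *Assume* (A$_1$). *Then $\mathcal E_{\rm con}$ is well defined and closable on $\mathrm{Reg}$. The domain $\mathcal H$ of its closure is dense in $L^2(TM)$, contains $\nabla D(\Delta)$, and has the following properties.*

(i) *There is a linear covariant derivative $\nabla:\mathcal H\to L^2_{\rm loc}(T^{\otimes2}M)$, continuous with values in $L^0$, such that*
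$$\nabla\langle X,Y\rangle=\nabla X(\cdot,Y)+\nabla Y(\cdot,X).$$
*For $f\in D(\Delta)$, the tensor $\operatorname{Hess}f=\nabla\nabla f$ is symmetric. For $X\in\mathcal H$ we have $|X|\in D(\mathcal E^\kappa)$ and $|\nabla|X||\le|\nabla X|$.*

(ii) *There is a unique continuous symmetric bilinear map $\mathbf{Ric}^\kappa$ from $\mathcal H^2$ to the finite signed measures charging no polar set, normed by total variation, such that for all $X\in\mathcal H$,*
$$\mathbf{Ric}^\kappa(X,X)+|X|^2\kappa=\operatorname{div}(\nabla_XX-X\operatorname{div}X)+|\mathrm dX|^2+(\operatorname{div}X)^2-|\nabla X|^2.\tag{0.1}$$
*Moreover $\mathbf{Ric}^\kappa(X,X)\ge0$ and*
$$\mathbf{Ric}^\kappa(X,X)[M]+\int\big(|\nabla X|^2-|\nabla|X||^2\big)+\mathcal E^\kappa(|X|)=\mathcal E_{\rm con}(X).\tag{0.2}$$

(iii) *Let $\vec\Delta\geq0$ be the operator associated with $(\mathcal E_{\rm con},\mathcal H)$. For every $X\in D(\vec\Delta)$,*
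$$\mathbf{Ric}^\kappa(X,X)=\tfrac12\Delta|X|^2-|X|^2\kappa+\langle X,\vec\Delta X\rangle-|\nabla X|^2.\tag{0.3}$$
*Furthermore, $|e^{-t\vec\Delta}X|\le P_t^\kappa|X|$ for $X\in L^2(TM)$, and $e^{-t\vec\Delta}\nabla f=\nabla P_tf$ for $f\in\mathcal F$.*

In the extended Kato case, $\mathcal H$ and $\mathbf{Ric}^\kappa$ are the objects of [4] (Remark 4.3). In general the Hessian is not globally square integrable (Example A.1), which explains the form of (0.2).

**Self-improvement and a converse.** In [9], the implication from $\mathrm{BE}_2$ to $\mathrm{BE}_1$ is proved for a class of signed measures. We obtain it for distributions.

**Theorem 0.2.** (A$_2$) *implies* (A$_1$). *In this case, if $\mathcal E^{2\kappa}\ge-c\|\cdot\|_2^2$, then*
$$\int|\nabla X|^2\le2\,\mathcal E_{\rm con}(X)+c\|X\|_2^2\qquad(X\in\mathcal H).$$

The right-hand side of (0.1) does not involve $\kappa$. We call it the *Ricci distribution* $\mathbf{Ric}(X,X)$. It detects all admissible lower bounds.

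**Corollary 0.3.** *Assume* (A$_1$) *for some $\kappa$, and let $\kappa'$ be semibounded. Then* (A$_1$) *holds for $\kappa'$ if and only if $\mathbf{Ric}(X,X)\ge|X|^2\kappa'$ for all $X\in\mathcal H$.*

We do not treat forms of higher degree or dimension-dependent Ricci tensors.

**Comments on the proof.** Bakry's self-improvement applies Bochner's inequality to polynomials $F$ in test functions. This needs $\Delta F\in L^2$, which is usually obtained from bounded gradients, or from $L^4$-gradients as in [2]. Here we only know $\Delta F\in L^1+L^2$. The main new step, Proposition 2.2, proves Bochner's inequality for such $F$. We differentiate the resolvent gradient estimate after a renormalization in the spirit of DiPerna and Lions [8]. The error is a singular measure, which does not affect the absolutely continuous part.

The second step replaces form boundedness. For a ground state $h$ of $\mathcal E^\kappa$, the Hodge energy controls $\nabla X-\nabla\log h\otimes X$ by an exact identity. Ground state transforms are classical, see [16, 21] for Dirichlet forms perturbed by measures. The pointwise construction of the Hessian follows [3, 12, 19], formula (0.1) is Yano's [22] on manifolds, and the passage from Kato's inequality to domination follows [13, 18].

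**Organization.** Section 1 treats semibounded distributions. Sections 2 and 3 construct the Hessian, the covariant derivative and the Ricci distribution quasi-locally. Section 4 proves the results stated above. Appendix A contains examples.

## 1. Preliminaries. Semibounded distributions

### 1.1. Quasi-local calculus

We use the first order calculus of [4, Part 1], which needs no curvature assumption. Functions are taken quasi-continuous whenever possible. We put $R_\alpha=(\alpha-\Delta)^{-1}$ and $\mathcal E_1=\mathcal E+\|\cdot\|_2^2$, and we fix an everywhere positive $\rho\in L^1\cap L^\infty$.

A *nest* is an increasing sequence of quasi-open sets covering $M$ q.e. It *refines* another nest if each of its members lies in a member of the latter. For quasi-open $G$, let $\mathcal F_G$ consist of the $\phi\in\mathcal F$ that vanish q.e. off $G$, and let $\mathcal C(G)=\mathcal F_G\cap L^\infty$. The *core* of a nest $(G_n)$ is $\bigcup_n\mathcal C(G_n)$. *Bounded convergence* means convergence in $\mathcal F$ with a uniform $L^\infty$-bound.

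We use the following standard facts. See [7, Ch. 3], [14, Secs. 3–4], [1, Thm. 2.4] and [17, Prop. VI.2.1].

- **(N1)** Countably many nests have a common refinement. Given a nest $(G_n)$, every $\phi\in\mathcal C(G)$ is a bounded limit of functions $\phi_n\in\mathcal C(G\cap G_n)$, which can be taken nonnegative if $\phi$ is.
- **(N2)** The solution $e\in\mathcal C(G)$ of $\mathcal E_1(e,\cdot)=\int\rho\,\cdot$ on $\mathcal F_G$ is positive q.e. on $G$. Hence every nest $(G_n)$ has a refinement $(G_n')$ by sets of finite measure, with *cutoffs* $\chi_n\in\mathcal C(G_n)$ satisfying $0\le\chi_n\le1$ and $\chi_n=1$ on $G_n'$.
- **(N3)** Let $\mu$ be *smooth*, i.e. a positive measure that charges no polar set and is finite on the members of a nest. Then there is a nest $(G_n)$ such that $\int\phi^2\,\mathrm d\mu\le\varepsilon\mathcal E(\phi)+C_{n,\varepsilon}\|\phi\|_2^2$ on $\mathcal F_{G_n}$ for all $\varepsilon>0$.
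- **(N4)** A nonnegative bounded linear functional on $\mathcal F_G$ is given by a unique smooth measure on $G$.

The space $\mathcal F_{\rm loc}$ consists of the functions that agree with an element of $\mathcal F$ on each member of some nest. The spaces $L^p_{\rm loc}$ are defined through nests as well. We call $v\in\mathcal F_{\rm loc}$ *regular on $G$* if it is bounded on $G$ and $|\nabla v|\in L^2(G)$. Each $v\in\mathcal F_{\rm loc}$ is regular on the members of some nest. By (N1), multiplication by a function regular on $G$ preserves $\mathcal C(G)$, and it is continuous under bounded convergence.

A *quasi-local distribution* is a linear functional on $\bigcup_n\mathcal F_{G_n}$, for some nest, which is bounded on each $\mathcal F_{G_n}$. We identify two of them if they agree on a common refinement. By (N3), they form an $\mathcal F_{\rm loc}$-module. It contains the space $\mathcal M$ of differences of smooth measures, and in particular $L^1_{\rm loc}$. By (N4), nonnegative distributions are smooth measures. For $\mu\in\mathcal M$, we write $\mu_{\rm ac}$ for its density and $\mu_\perp$ for its $\mathfrak m$-singular part.

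For $Z\in L^2_{\rm loc}(TM)$ and $v\in\mathcal F_{\rm loc}$, put
$$\langle\operatorname{div}Z,\phi\rangle=-\int\langle Z,\nabla\phi\rangle,\qquad\Delta v=\operatorname{div}\nabla v,\qquad\Delta^\kappa v=\Delta v-v\kappa.$$
The usual product and chain rules hold. In particular,
$$\tfrac12\Delta^{2\kappa}v^2=v\,\Delta^\kappa v+|\nabla v|^2.\tag{1.1}$$

We often use the following consequence of (N1). *An identity or inequality of distributions may be tested on all of $\mathcal C(G)$ as soon as its terms are continuous there under bounded convergence.* This applies to:

- $\operatorname{div}Z$ with $Z\in L^2(G)$;
- functions in $L^1(G)+L^2(G)$, and elements of $\mathcal M$ that are finite on $G$;
- $v\kappa$, if $v$ is regular on $G$ and $\kappa$ is bounded on $\mathcal F_G$.

Throughout, $\tau_k$ denotes truncation at $\pm k$.

**Lemma 1.1.** *Let $v_j\in\mathcal F_{\rm loc}$ converge a.e. to a finite function $v$. Suppose that $(\nabla v_j)$ is bounded in $L^2(G_n)$ for each member of a nest. Then $v\in\mathcal F_{\rm loc}$, and $\nabla v_j\rightharpoonup\nabla v$ in each $L^2(G_n)$. If the gradients converge strongly, a subsequence of $(v_j)$ converges to $v$ q.e.*

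*Proof.* Take $\chi_n$ and $G_n'$ from (N2). The functions $\chi_n\tau_k(v_j)$ are bounded in $\mathcal F$. Hence they converge weakly to $\chi_n\tau_k(v)$, and
$$\|\chi_n\tau_k(v)\|_{\mathcal F}\le\big\|\tau_k(v)(\chi_n+|\nabla\chi_n|)\big\|_2+C_n.$$
Thus $\chi_n\tau_k(v)/k\to0$ in $\mathcal F$ as $k\to\infty$, and q.e. along a subsequence. Therefore the sets $G_n'\cap\{|\chi_n\tau_n(v)|<n\}$ form a nest, and $v=\chi_n\tau_n(v)$ on its $n$-th member.

We have $\nabla v_j-\nabla\tau_k(v_j)=1_{\{|v_j|>k\}}\nabla v_j$. Its pairing with a fixed $L^2$-field on $G_n$ is small for large $k$, uniformly in $j$. This gives weak convergence. In the strong case, $\chi_n\arctan(v_j-v)\to0$ in $\mathcal F$. ∎

### 1.2. The ground state

Let $\kappa$ be semibounded, i.e. let $\mathcal E^\kappa$ be bounded from below on the core of some nest. Fix $\lambda\ge1$ such that $Q:=\mathcal E^\kappa+\lambda\|\cdot\|_2^2\ge\|\cdot\|_2^2$.

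**Proposition 1.2.** *The form $\mathcal E^\kappa$ is closable, its closure does not depend on the nest, and $D(\mathcal E^\kappa)\subset\mathcal F_{\rm loc}$. Let $S_\alpha$ be its resolvent. Then $h:=S_\lambda\rho$ is positive q.e., and*
$$Q(u)=\int h^2|\nabla(u/h)|^2+\int u^2\rho/h\qquad(u\in D(\mathcal E^\kappa)).\tag{1.2}$$
*For each such $u$, we have $\mathcal E^\kappa(u,\phi)=-\langle\Delta^\kappa u,\phi\rangle$ on the core of some nest. Convergence in $D(\mathcal E^\kappa)$ implies q.e. convergence along a subsequence.*

*Proof.* If $\phi_j\to\phi$ boundedly in $\mathcal C(G_n)$, then $\mathcal E^\kappa(\phi_j-\phi)\to0$. By (N1), we may therefore refine the nest freely.

*Step 1.* Write $\kappa=\mathcal E_1(\psi_n,\cdot)$ on $\mathcal F_{G_n}$. Then
$$\langle\kappa,\phi^2\rangle=2\int\phi\langle\nabla\psi_n,\nabla\phi\rangle+\int\psi_n\phi^2.$$
Apply (N3) to the measures $(|\nabla\psi_n|^2+\psi_n^2)\mathfrak m$. After refining, $Q$ is equivalent to $\mathcal E_1$ on each $\mathcal F_{G_n}$.

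Let $h_n\in\mathcal F_{G_n}$ solve $Q(h_n,\cdot)=\int\rho\,\cdot$ on $\mathcal F_{G_n}$. Since $Q(\phi^+,\phi^-)=0$, testing with $h_n^-$ and $(h_n-h_{n+1})^+$ gives $0\le h_n\le h_{n+1}$. Also $Q(h_n)\le\|\rho\|_2^2$. Hence $h_n\uparrow h\in L^2$.

*Step 2.* Let $\chi\in\mathcal C(G_k)$ be a cutoff and $n\ge k$. Put $L_n=\log(h_n+1/n)$ and $t_n=h_n/(h_n+1/n)$. Testing with $\chi^2/(h_n+1/n)$ yields
$$\int\chi^2|\nabla L_n|^2+\int\frac{\rho\chi^2}{h_n+1/n}=2\int\chi\langle\nabla\chi,\nabla L_n\rangle+\lambda\int\chi^2t_n+\langle\kappa,\chi^2t_n\rangle.$$
Since $0\le t_n\le1$ and $|\nabla t_n|\le|\nabla L_n|$, the right-hand side is at most $C_\chi(1+\|\chi\nabla L_n\|_2)$. So the left-hand side is bounded in $n$. Fatou's lemma gives $h>0$ a.e., and Lemma 1.1 gives $\log h\in\mathcal F_{\rm loc}$.

Refine the nest so that $h^{\pm1}$ are regular, and $(\nabla L_n)$ is bounded in $L^2$, on its members. There $|\nabla h_n|\le(h+1)|\nabla L_n|$. Thus $\phi h_n\rightharpoonup\phi h$ in $\mathcal F$ for $\phi$ in the core, and we obtain $(\lambda-\Delta^\kappa)h=\rho$.

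*Step 3.* We have
$$|\nabla u|^2=h^2|\nabla(u/h)|^2+\langle\nabla h,\nabla(u^2/h)\rangle.$$
Testing the equation for $h$ with $u^2/h$ thus proves (1.2) on the core.

Let $(u_j)$ be a $Q$-Cauchy sequence in the core, with $L^2$-limit $u$. By Lemma 1.1, $u/h\in\mathcal F_{\rm loc}$ and $h\nabla(u_j/h)\to h\nabla(u/h)$ in $L^2$. This proves closability, (1.2) and the assertion on q.e. convergence. The formula for $\mathcal E^\kappa(u,\phi)$ follows from the polarization of (1.2), by testing the equation for $h$ with $u\phi/h$. Finally, $h_n$ is the $Q$-orthogonal projection of $S_\lambda\rho$ onto $\mathcal F_{G_n}$, so that $h=S_\lambda\rho$. ∎

By (1.2), the map $u\mapsto u/h$ turns $Q$ into a Dirichlet form on $L^2(h^2\mathfrak m)$. In particular $S_\alpha$ preserves positivity, and we extend it monotonically to nonnegative functions. A function $w\ge0$ is *supermedian* if $(\alpha-\lambda)S_\alpha w\le w$ for all $\alpha>\lambda$. Minima of supermedian functions are supermedian, and so are the functions $S_\lambda b$ with $b\ge0$.

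We recall a standard fact, cf. [11, Sec. 2.3]. If $w$ is supermedian and $w\le u\in D(\mathcal E^\kappa)$, then
$$w\in D(\mathcal E^\kappa),\qquad Q(w,\phi)\ge0\ \text{ for }\phi\ge0,\qquad Q(w)\le Q(w,u).\tag{1.3}$$

### 1.3. Three auxiliary lemmas

**Lemma 1.3.** *If $w$ is supermedian and finite a.e., then $w\in\mathcal F_{\rm loc}$ and $(\lambda-\Delta^\kappa)w\ge0$. If moreover $w=S_\lambda b$ with $0\le b\in L^1+L^2$, then $(\lambda-\Delta^\kappa)w=b$.*

*Proof.* Put $w_k=(w/k)\wedge h$. By (1.3), $Q(w_k)\le\int\rho w_k\to0$. Hence the sets $\{w_k<h\}$ form a nest, and $w=kw_k$ on them. This proves the first claim.

For the second, note that $w^j=w-S_\lambda(b\wedge j)$ is supermedian and decreases to $0$. By (1.3), $w^j\wedge kh\to0$ in $D(\mathcal E^\kappa)$ as $j\to\infty$. On $\{w<kh\}$, this function equals $w^j$. We may thus pass to the limit in $(\lambda-\Delta^\kappa)(w-w^j)=b\wedge j$. ∎

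**Lemma 1.4.** *Let $h\le u\in D(\mathcal E^\kappa)$. The core of any nest contains functions $0\le\chi_j\le1$ with $\chi_j\to1$ q.e. and $\|u\nabla\chi_j\|_2\to0$.*

*Proof.* Refine the nest so that $u^{\pm1}$ are regular on it. Choose $u_j$ in its core with $u_j\to u$ in $D(\mathcal E^\kappa)$ and q.e. Put $\chi_j=0\vee(u_j/u)\wedge1$. Then
$$u|\nabla\chi_j|\le h\,|\nabla((u_j-u)/h)|+(1-\chi_j)\,h\,|\nabla(u/h)|.$$
The right-hand side tends to $0$ in $L^2$ by (1.2). ∎

**Lemma 1.5.** *Let $0\le u\in\mathcal F_{\rm loc}$ and $a\in L^1_{\rm loc}$ satisfy $\frac12\Delta^{2\kappa}u^2\ge|\nabla u|^2+ua$. Then $\Delta^\kappa u\ge1_{\{u>0\}}a$.*

*Proof.* By (1.1), $u\Delta^\kappa u\ge ua$. Test with $\phi/(u+\varepsilon)$, where $\phi\ge0$, and discard the term $-\int\varepsilon\phi|\nabla u|^2/(u+\varepsilon)^2$. This gives
$$-\int\frac{u}{u+\varepsilon}\langle\nabla u,\nabla\phi\rangle-\Big\langle\kappa,\frac{\phi u^2}{u+\varepsilon}\Big\rangle\ge\int\frac{\phi ua}{u+\varepsilon}.$$
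Let $\varepsilon\to0$, noting that $\phi u^2/(u+\varepsilon)\to\phi u$ in $\mathcal F$. ∎

## 2. Hessian

In Sections 2 and 3 we assume (A$_q$), where $q=1$ or $q=2$. The symbols $S_\alpha$ and $h$ refer to the distribution $q\kappa$.

If $q=2$, we take $\lambda$ so large that $S_\alpha$ is bounded on $L^1$ and $L^\infty$ for $\alpha\ge\lambda$. In both cases, $S_\lambda$ then preserves $L^{2/q}$, and $L^{2/q}\subset L^1(h\mathfrak m)$. Since $h$ is supermedian, $(\alpha-\lambda)S_\alpha$ is a contraction of $L^1(h\mathfrak m)$. By density of $L^2$, it follows that $\alpha S_\alpha\to\mathrm{Id}$ strongly on $L^1(h\mathfrak m)$. Finally, Jensen's inequality and (A$_q$) give
$$|\nabla\alpha R_\alpha f|^q\le\alpha S_\alpha|\nabla f|^q\qquad(f\in\mathcal F,\ \alpha\ge\lambda).\tag{2.1}$$

### 2.1. Test functions

The space $\mathcal T=R_\lambda(\mathcal F\cap L^\infty)$ is dense in $D(\Delta)$ for the graph norm, and hence in $\mathcal F$.

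**Lemma 2.1.** *Let $f\in\mathcal T$. Then $|\nabla f|^q\le S_\lambda b$ for some $0\le b\in L^{2/q}$. Moreover $|\nabla f|^2\in\mathcal F_{\rm loc}$, and $\Delta^{2\kappa}|\nabla f|^2$ belongs to $\mathcal M$ and has nonnegative singular part. If $q=1$, then $|\nabla f|\in D(\mathcal E^\kappa)$.*

*Proof.* Put $a=\lambda f-\Delta f$, $b=\lambda^{1-q}|\nabla a|^q$ and $U=|\nabla f|^q$. For $\alpha\ge\lambda$,
$$f=\alpha R_\alpha\Big[\frac\lambda\alpha\,\frac a\lambda+\Big(1-\frac\lambda\alpha\Big)f\Big].$$
Convexity and (2.1) give $U\le S_\alpha b+(\alpha-\lambda)S_\alpha U$. The function $W=S_\lambda b$ satisfies the same relation with equality. Hence $U\le W$, and $W-U$ is supermedian.

By Lemma 1.3, $U\in\mathcal F_{\rm loc}$ and $\Delta^{q\kappa}U\ge\lambda U-b$. This proves the claims for $q=2$. For $q=1$, use in addition (1.1) and (1.3). ∎

By polarization, $\langle\nabla f,\nabla g\rangle\in\mathcal F_{\rm loc}$ and $\Delta^{2\kappa}\langle\nabla f,\nabla g\rangle\in\mathcal M$ for $f,g\in\mathcal T$.

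### 2.2. Bochner's inequality for compositions

Let $F=\Phi(f_1,\dots,f_n)$, where $f_i\in\mathcal T$ and $\Phi$ is a polynomial with $\Phi(0)=0$. Write $\Gamma_{ij}=\langle\nabla f_i,\nabla f_j\rangle$. Let $\Phi_i$ and $\Phi_{ij}$ be the derivatives of $\Phi$ evaluated at $(f_1,\dots,f_n)$. Then $F\in\mathcal F\cap L^\infty$ and
$$g:=\Delta F=\sum\Phi_i\Delta f_i+\sum\Phi_{ij}\Gamma_{ij}\in(L^1+L^2)\cap\mathcal F_{\rm loc}.$$
In particular, $\mathcal E(F,\phi)=-\int g\phi$ for all $\phi\in\mathcal F\cap L^\infty$.

The function $V:=|\nabla F|^2=\sum\Phi_i\Phi_j\Gamma_{ij}$ belongs to $\mathcal F_{\rm loc}$. By the product rule, $\sigma:=\Delta^{2\kappa}V$ belongs to $\mathcal M$.

**Proposition 2.2.** *We have $\frac12\sigma_{\rm ac}\ge\langle\nabla F,\nabla g\rangle$ a.e.*

*Proof. Step 1: the set $\{V=0\}$.* We argue as in [6]. Test $\sigma$ with $\psi(1-V/\varepsilon)^+$, where $\psi\ge0$ lies in the core of a sufficiently fine nest. The result is at least
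$$-\int(1-V/\varepsilon)^+\langle\nabla V,\nabla\psi\rangle-2\langle\kappa,\psi V(1-V/\varepsilon)^+\rangle.$$
Both terms tend to $0$ with $\varepsilon$. Hence $1_{\{V=0\}}\sigma\ge0$, which proves the claim on $\{V=0\}$.

*Step 2: a majorant.* Put $U=V^{q/2}$. By Lemma 2.1, $U\le W:=S_\lambda b$ for some $0\le b\in L^{2/q}$. Choose a nest on whose members $V,g,W,h^{\pm1}$ are regular, $\mathfrak m$ and $\sigma$ are finite, and $\kappa$ is defined. Let $G$ be the intersection of one member with $\{V>\delta\}$, where $\delta>0$. On $G$, the chain rule gives
$$\Delta^{q\kappa}U=\tfrac q2V^{q/2-1}\sigma+\tfrac q2\big(\tfrac q2-1\big)V^{q/2-2}|\nabla V|^2\le\tfrac q2V^{q/2-1}\sigma.\tag{2.2}$$

Let $e$ be as in (N2) for $G$, and put $\chi=\theta(e)$. Here $\theta$ is smooth with values in $[0,1]$, vanishes near $0$, and equals $1$ on $[\varepsilon,\infty)$. Then $\chi\in\mathcal C(G)$, and
$$\Delta\chi=\theta'(e)(e-\rho)+\theta''(e)|\nabla e|^2\in L^1.$$
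Countably many sets of the form $O=\{e>\varepsilon\}$ cover $\{V>0\}$ q.e. It thus suffices to work on one of them.

The function $w=\chi(W-U)$ lies in $\mathcal C(G)$. By (2.2), Lemma 1.3 and the product rule, $\nu_w:=\Delta^{q\kappa}w$ is a finite signed measure in $\mathcal M$, concentrated on $G$. Put
$$\bar U=W-w,\qquad\nu=\Delta^{q\kappa}\bar U=(\lambda W-b)\mathfrak m-\nu_w.$$
Then $\bar U\ge U$ on $M$, $\bar U=U$ on $O$, and $\int h\,\mathrm d|\nu|<\infty$.

We claim that for measurable $\phi$ with $0\le\phi\le Ch$ and for $\alpha>\lambda$,
$$\int\phi\,\alpha(\alpha S_\alpha\bar U-\bar U)=\int\alpha S_\alpha\phi\,\mathrm d\nu.\tag{2.3}$$
For the summand $W$, this is the resolvent identity. For the summand $w$, it follows from the identity $\mathcal E^{q\kappa}(w,k)=-\int k\,\mathrm d\nu_w$ with $k=S_\alpha\phi$. The latter identity holds on a core. It extends to all $k\in D(\mathcal E^{q\kappa})$ with $|k|\le C'h$: if $k_j\to k$ are core elements, then so are $h\,\tau_{C'}(k_j/h)$, and they converge to $k$ in the form norm and, along a subsequence, q.e.

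*Step 3: renormalization.* Let $g_\alpha=\alpha(\alpha R_\alpha F-F)\in\mathcal F$. By duality, $g_\alpha=\alpha R_\alpha g$, so that $g_\alpha\to g$ in $L^1+L^2$. We have $\nabla\alpha R_\alpha F=\nabla F+\nabla g_\alpha/\alpha$. Hence the convexity of $|\cdot|^q$ and (2.1) give, on $O$,
$$qV^{q/2-1}\langle\nabla F,\nabla g_\alpha\rangle\le\alpha(\alpha S_\alpha U-U)\le\alpha(\alpha S_\alpha\bar U-\bar U).\tag{2.4}$$

Let $\beta=\arctan$ and $0\le\psi\in\mathcal C(O)$. Define
$$\psi_1=q^{-1}V^{1-q/2}\psi\in\mathcal C(O),\qquad\phi_\alpha=\beta'(g_\alpha)\psi_1.$$
Then $0\le\phi_\alpha\le\psi_1\le Ch$. Multiply (2.4) by $\phi_\alpha$ and integrate. By (2.3) and the positivity of $S_\alpha$,
$$\int\psi\langle\nabla F,\nabla\beta(g_\alpha)\rangle\le\int\phi_\alpha\,\alpha S_\alpha\nu_{\rm ac}+\int\alpha S_\alpha\psi_1\,\mathrm d|\nu_\perp|.\tag{2.5}$$

Let $\alpha\to\infty$ along a sequence for which $g_\alpha\to g$ a.e. and $\alpha S_\alpha\psi_1\to\psi_1$ q.e. The left-hand side of (2.5) equals
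$$-\int\beta(g_\alpha)\big(\psi g+\langle\nabla\psi,\nabla F\rangle\big).$$
The bracket is integrable and $\beta$ is bounded, so we may pass to the limit. Integrating by parts back, the limit is $\int\psi\beta'(g)\langle\nabla F,\nabla g\rangle$.

On the right-hand side, $\alpha S_\alpha\nu_{\rm ac}\to\nu_{\rm ac}$ in $L^1(h\mathfrak m)$, and $\alpha S_\alpha\psi_1\le2Ch$ q.e. for large $\alpha$. Therefore
$$\int\psi\,\beta'(g)\Big[\langle\nabla F,\nabla g\rangle-q^{-1}V^{1-q/2}\nu_{\rm ac}\Big]\le\int\psi\,q^{-1}V^{1-q/2}\,\mathrm d|\nu_\perp|.$$
Since $\psi$ is arbitrary, this is an inequality of measures on $O$. The measure on the right is singular and $\beta'>0$, so the square bracket is nonpositive a.e. on $O$. There $\nu=\Delta^{q\kappa}U$, and (2.2) completes the proof. ∎

### 2.3. Existence of the Hessian

For $f,g,k\in\mathcal T$, define
$$\boldsymbol\Gamma_2^\kappa(f,g)=\tfrac12\Delta^{2\kappa}\langle\nabla f,\nabla g\rangle-\tfrac12\langle\nabla f,\nabla\Delta g\rangle-\tfrac12\langle\nabla g,\nabla\Delta f\rangle\in\mathcal M,$$
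$$2\mathrm H[f](g,k)=\langle\nabla g,\nabla\langle\nabla f,\nabla k\rangle\rangle+\langle\nabla k,\nabla\langle\nabla f,\nabla g\rangle\rangle-\langle\nabla f,\nabla\langle\nabla g,\nabla k\rangle\rangle.$$
Let $\gamma_2(f,g)$ be the density of $\boldsymbol\Gamma_2^\kappa(f,g)$.

**Theorem 2.3.** *For each $f\in\mathcal T$, there is a unique symmetric tensor $\operatorname{Hess}f\in L^2_{\rm loc}(T^{\otimes2}M)$ such that $\operatorname{Hess}f(\nabla g,\nabla k)=\mathrm H[f](g,k)$ for all $g,k\in\mathcal T$. It satisfies*
$$\boldsymbol\Gamma_2^\kappa(f,f)\ge|\operatorname{Hess}f|^2\mathfrak m.$$

*Proof.* Expand $\frac12\sigma_{\rm ac}-\langle\nabla F,\nabla\Delta F\rangle$ by the product and chain rules, as in [19]. Proposition 2.2 becomes
$$\sum\Phi_i\Phi_j\gamma_2(f_i,f_j)+2\sum\Phi_i\Phi_{jk}\mathrm H[f_i](f_j,f_k)+\Big|\sum\Phi_{jk}\nabla f_j\otimes\nabla f_k\Big|^2\ge0.$$
Outside one null set, this holds for all quadratic polynomials with rational coefficients, and hence for all real ones. At each remaining point we may therefore prescribe $(\Phi_i)$ and the symmetric matrix $(\Phi_{jk})$ freely.

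Take $f_1=f$ and $(\Phi_i)=(t,0,\dots,0)$, and optimize over $t$. We obtain
$$\Big|\sum A_{jk}\mathrm H[f](f_j,f_k)\Big|\le\gamma_2(f,f)^{1/2}\Big|\sum A_{jk}\nabla f_j\otimes\nabla f_k\Big|$$
for all symmetric measurable matrices $A$. The same follows for general $A$, since $\mathrm H[f]$ is symmetric and symmetrization does not increase the norm.

The tensors on the right are dense in $L^0(T^{\otimes2}M)$. The Riesz theorem for modules [12, Thm. 1.2.24, Prop. 1.3.2] yields $\operatorname{Hess}f$ with $|\operatorname{Hess}f|^2\le\gamma_2(f,f)$. The singular part of $\boldsymbol\Gamma_2^\kappa(f,f)$ is nonnegative by Lemma 2.1. ∎

## 3. Covariant derivative

### 3.1. Calculus rules

Let $\mathcal V$ be the space of finite sums $X=\sum g_i\nabla f_i$ with $g_i\in\mathcal F_{\rm loc}$ and $f_i\in\mathcal T$. Define
$$\nabla X=\sum\big(\nabla g_i\otimes\nabla f_i+g_i\operatorname{Hess}f_i\big),\qquad\nabla_YX=\nabla X(Y,\cdot).$$
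The definition of $\mathrm H$ gives $\nabla\langle\nabla f,\nabla g\rangle=\operatorname{Hess}f(\cdot,\nabla g)+\operatorname{Hess}g(\cdot,\nabla f)$. Hence
$$\nabla\langle X,Y\rangle=\nabla X(\cdot,Y)+\nabla Y(\cdot,X)\qquad(X,Y\in\mathcal V).\tag{3.1}$$
Taking $Y\in\nabla\mathcal T$ shows that $\nabla X$ does not depend on the representation of $X$. The same is then true of $\mathrm dX=\sum\nabla g_i\wedge\nabla f_i$, because
$$\mathrm dX(Y,Z)=\nabla X(Y,Z)-\nabla X(Z,Y),\qquad|\mathrm dX|^2=|\nabla X|^2-\nabla X:\nabla X^\top.$$
Apply Lemma 1.1 to $(|X|^2+\varepsilon)^{1/2}$. Together with (3.1), this gives
$$|X|\in\mathcal F_{\rm loc},\qquad|X|\,\nabla|X|=\nabla X(\cdot,X),\qquad|\nabla|X||\le|\nabla X|.\tag{3.2}$$
With $[Y,Z]=\nabla_YZ-\nabla_ZY$, identity (3.1) also implies
$$\operatorname{div}\big(\langle X,Z\rangle Y-\langle X,Y\rangle Z\big)=\mathrm dX(Y,Z)+\big\langle X,[Y,Z]+Z\operatorname{div}Y-Y\operatorname{div}Z\big\rangle.\tag{3.3}$$

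### 3.2. The Ricci distribution

For $X,Y\in\mathcal V$, define the distribution
$$B(X,Y)=\operatorname{div}(\nabla_XY-X\operatorname{div}Y)+\operatorname{div}X\operatorname{div}Y-\nabla X:\nabla Y^\top.$$
Let $\mathbf{Ric}$ be the symmetric part of $B$, and put $\mathbf{Ric}^\kappa(X,Y)=\mathbf{Ric}(X,Y)-\langle X,Y\rangle\kappa$. Thus (0.1) holds on $\mathcal V$ by definition.

**Lemma 3.1.** *The map $\mathbf{Ric}^\kappa$ is $\mathcal F_{\rm loc}$-bilinear on $\mathcal V$, and $\mathbf{Ric}^\kappa(X,X)$ is a nonnegative smooth measure.*

*Proof.* Let $g\in\mathcal F_{\rm loc}$, and write $Xg=\langle X,\nabla g\rangle$. The product rule gives $B(gX,Y)=gB(X,Y)$ and
$$B(X,gY)-gB(X,Y)=\operatorname{div}\big((Xg)Y-(Yg)X\big)-\big\langle\nabla g,[Y,X]+X\operatorname{div}Y-Y\operatorname{div}X\big\rangle.$$
If $g\in\mathcal T$, the right-hand side vanishes by (3.3), applied to the triple $(\nabla g,Y,X)$.

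Now choose a nest on whose members $X,Y$ are bounded and their derivatives and divergences are square integrable. Tested against a fixed $\phi\in\mathcal C(G_n)$, the right-hand side is a continuous function of $\nabla g\in L^2(G_n)$. So it vanishes for $g\in\mathcal F$ by density, and for $g\in\mathcal F_{\rm loc}$ by locality.

For $f\in\mathcal T$, we have $\nabla_{\nabla f}\nabla f=\frac12\nabla|\nabla f|^2$. Therefore
$$\mathbf{Ric}^\kappa(\nabla f,\nabla f)=\boldsymbol\Gamma_2^\kappa(f,f)-|\operatorname{Hess}f|^2\mathfrak m\ge0$$
by Theorem 2.3. It follows that the matrix of measures $\mathbf{Ric}^\kappa(\nabla f_i,\nabla f_j)$ has a positive semidefinite density with respect to its trace. Hence $\sum g_ig_j\mathbf{Ric}^\kappa(\nabla f_i,\nabla f_j)\ge0$. ∎

### 3.3. Regularity of gradients

If $q=2$, then $\kappa$ is semibounded too, because $\mathcal E^\kappa=\frac12(\mathcal E+\mathcal E^{2\kappa})$ on a core.

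**Lemma 3.2.** *For every $f\in\mathcal T$, we have $|\nabla f|\in D(\mathcal E^\kappa)$.*

*Proof.* By Lemma 2.1, only $q=2$ remains. Put $u=|\nabla f|$. Theorem 2.3, (3.2) and Lemma 1.5 give $\Delta^\kappa u\ge-|\nabla\Delta f|$. With $b$ from Lemma 2.1, the function $W=S_\lambda(b+\rho)$ satisfies $W\ge u^2$ and $W\geq h$.

Choose a nest $(G_n)$ as in Step 1 of Proposition 1.2 for $2\kappa$. Refine it so that it admits cutoffs and $u,W^{\pm1}$ are regular on its members. Let $W_n\in\mathcal F_{G_n}$ solve
$$(\lambda-\Delta^{2\kappa})W_n=(b+\rho)\wedge n\quad\text{on }\mathcal F_{G_n}.$$
The comparison and projection arguments of that proof give $0\le W_n\uparrow W$. Define
$$s_n=\big(W-(1-\tfrac1n)W_n\big)^{1/2}.$$
Then $s_n^{\pm1}$ are regular on $G_n$, $s_n\ge u$ q.e. off $G_n$, and $s_n\to0$ a.e.

By Lemma 1.3, $(\lambda-\Delta^{2\kappa})s_n^2\ge0$ on $\mathcal C(G_n)$. By (1.1), this implies $(\lambda-\Delta^\kappa)s_n\ge0$ on $\mathcal C(G_n)$. Test the inequalities for $u$ and $s_n$ with $w_n=(u-s_n)^+\in\mathcal C(G_n)$, and subtract:
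$$\mathcal E^\kappa(w_n)+\lambda\|w_n\|_2^2\le\int(\lambda u+|\nabla\Delta f|)\,u.$$
Since $w_n\to u$ in $L^2$, the claim follows. ∎

## 4. Curvature measures

From now on, $Q$, $S_\alpha$ and $h$ refer to $\kappa$. Up to the end of Section 4.3, we use only the calculus rules on $\mathcal V$ and the following property, which we have proved under either of (A$_1$) and (A$_2$).

**(P)** *$\kappa$ is semibounded, $\mathbf{Ric}^\kappa(X,X)\ge0$ for $X\in\mathcal V$, and $|\nabla f|\in D(\mathcal E^\kappa)$ for $f\in\mathcal T$.*

### 4.1. Preliminary preparations

Let $\mathcal V_0$ be the space of all $X\in\mathcal V$ such that $\operatorname{div}X,\mathrm dX\in L^2$ and $|X|\le u$ for some $u\in D(\mathcal E^\kappa)$. By (P), it contains $\mathrm{Reg}$. Put
$$\|X\|_{\mathcal H}^2=\mathcal E_{\rm con}(X)+\lambda\|X\|_2^2,\qquad\nabla^hX=\nabla X-\nabla\log h\otimes X.$$
Expanding the squares and using (3.2), we find
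$$|\nabla^hX|^2=|\nabla X|^2-|\nabla|X||^2+h^2|\nabla(|X|/h)|^2.\tag{4.1}$$

**Lemma 4.1.** *The form $\mathcal E_{\rm con}$ is closable on $\mathcal V_0$, and $\mathrm{Reg}$ is $\|\cdot\|_{\mathcal H}$-dense in $\mathcal V_0$. For $X\in\mathcal V_0$, we have $|X|\in D(\mathcal E^\kappa)$ and*
$$\|X\|_{\mathcal H}^2=\mathbf{Ric}^\kappa(X,X)[M]+\int|\nabla^hX|^2+\int|X|^2\rho/h.\tag{4.2}$$
*In particular, $Q(|X|)\le\|X\|_{\mathcal H}^2$.*

*Proof.* The divergence is a closed operator in $L^2$. Suppose that $X_k\to0$ and $\mathrm dX_k\to\eta$ in $L^2$. Fix $Y,Z\in\nabla\mathcal T$. Identity (3.3) for $X_k$ can be tested on the core of a nest that depends only on $Y$ and $Z$. Letting $k\to\infty$ gives $\eta(Y,Z)=0$. Thus $\eta=0$, which proves closability.

Let $X=\sum g_i\nabla f_i\in\mathcal V_0$, with $|X|\le u$ and, without restriction, $u\ge h$. Choose a nest on whose members $\kappa$ is defined, the functions $g_i,|\nabla f_i|,|X|,h^{\pm1}$ are regular, $\nabla X\in L^2$, and $\mathbf{Ric}^\kappa(X,X)$ is finite. Let $\chi\ge0$ belong to its core, and put $Y=\chi X\in\mathrm{Reg}$. The product rule gives
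$$(\operatorname{div}Y)^2-\nabla Y:\nabla Y^\top=\chi^2\big((\operatorname{div}X)^2-\nabla X:\nabla X^\top\big)-\big\langle\nabla\chi^2,\nabla_XX-X\operatorname{div}X\big\rangle.$$
Testing (0.1) with $\chi^2$ therefore yields
$$\int\chi^2\,\mathrm d\mathbf{Ric}^\kappa(X,X)+\int\big(|\nabla Y|^2-|\nabla|Y||^2\big)+\mathcal E^\kappa(|Y|)=\mathcal E_{\rm con}(Y).\tag{4.3}$$
By (1.2) and (4.1), this is the same as
$$\|Y\|_{\mathcal H}^2=\int\chi^2\,\mathrm d\mathbf{Ric}^\kappa(X,X)+\int|\chi\nabla^hX+\nabla\chi\otimes X|^2+\int\chi^2|X|^2\rho/h.$$

Now take $\chi=\chi_j$ from Lemma 1.4. Since $\||X|\nabla\chi_j\|_2\to0$, we have $\chi_jX\to X$ for $\|\cdot\|_{\mathcal H}$. This proves the density of $\mathrm{Reg}$. Fatou's lemma shows that all terms in (4.2) are finite, and dominated convergence then gives (4.2). By (4.3), $\chi_j|X|$ is bounded in $D(\mathcal E^\kappa)$, so $|X|\in D(\mathcal E^\kappa)$. The last claim follows from (1.2), (4.1) and (4.2). ∎

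Thus $\mathcal H$ is the common closure of $\mathrm{Reg}$ and $\mathcal V_0$. It does not depend on $\kappa$. It is dense in $L^2(TM)$, since it contains $\chi\nabla f$ for $f\in\mathcal T$ and $\chi$ in a suitable core. It contains $\nabla D(\Delta)$, because $\mathcal E_{\rm con}(\nabla f)=\|\Delta f\|_2^2$ and $\mathcal T$ is dense in $D(\Delta)$.

### 4.2. Main result

*Proof of Theorem 0.1 (i) and (ii).* All three terms on the right of (4.2) are nonnegative quadratic forms. Hence $\nabla^h$ extends to a bounded map $\mathcal H\to L^2(T^{\otimes2}M)$. We define
$$\nabla X=\nabla^hX+\nabla\log h\otimes X.$$
This is the unique $L^0$-continuous extension of $\nabla$ from $\mathrm{Reg}$, so it depends neither on $h$ nor on $\kappa$. Hessians remain symmetric in the limit.

The Cauchy–Schwarz inequality for measures [12, Lem. 3.3.6] and (4.2) give
$$\|\mathbf{Ric}^\kappa(X,Y)\|_{\rm TV}\le\|X\|_{\mathcal H}\|Y\|_{\mathcal H}.$$
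So $\mathbf{Ric}^\kappa$ extends continuously to $\mathcal H^2$. Its nonnegativity and (4.2) persist.

Given $X\in\mathcal H$, choose $X_k\in\mathcal V_0$ with $X_k\to X$ and $\sum\|X_{k+1}-X_k\|_{\mathcal H}<\infty$. By Lemma 4.1, $|X|\in D(\mathcal E^\kappa)$ and
$$u:=|X_1|+\sum_k|X_{k+1}-X_k|\in D(\mathcal E^\kappa).$$
Moreover $|X_k|\le u$ and $X_k\to X$ a.e.

Choose a nest $(G_n)$ on whose members $\kappa$ is defined and $u,\log h$ are regular. By dominated convergence, $\nabla X_k\to\nabla X$ in $L^2(G_n)$. Consequently,
$$\nabla|X_k|^2=2\nabla X_k(\cdot,X_k)\longrightarrow2\nabla X(\cdot,X)\quad\text{in }L^2(G_n).$$
By Lemma 1.1 and polarization, (3.1) holds on $\mathcal H$. Hence so do (3.2) and (4.1). This proves (i).

For $\phi\in\mathcal C(G_n)$, we also get $\phi|X_k|^2\to\phi|X|^2$ in $\mathcal F$. Thus every term of (0.1), tested against $\phi$, passes to the limit. This proves (0.1), which also determines $\mathbf{Ric}^\kappa$ uniquely. Finally, (0.2) follows from (4.2), (4.1) and (1.2). ∎

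**Remark 4.2.** In the last proof, let $\psi\in\mathcal C(G_n)$. Then $\psi X_k\in\mathcal V_0$, and $\|(X_k-X)\otimes\nabla\psi\|_2\to0$ by dominated convergence. Hence $\psi X\in\mathcal H$, and the product rules hold for its differential, divergence and covariant derivative.

### 4.3. Heat flow on 1-forms

*Proof of Theorem 0.1 (iii).* Test (0.1) with $\psi$ as in Remark 4.2. The right-hand side becomes
$$\mathcal E_{\rm con}(X,\psi X)-\int\psi|\nabla X|^2-\tfrac12\int\langle\nabla\psi,\nabla|X|^2\rangle.$$
For $X\in D(\vec\Delta)$, this is (0.3).

Let $Z\in L^2(TM)$, $\alpha\ge\lambda$ and $X=(\alpha+\vec\Delta)^{-1}Z$. By (0.3), the nonnegativity of $\mathbf{Ric}^\kappa$ and (i),
$$\tfrac12\Delta^{2\kappa}|X|^2\ge|\nabla|X||^2+|X|\big(\alpha|X|-|Z|\big).$$
Lemma 1.5 gives $(\alpha-\Delta^\kappa)|X|\le|Z|$. Since $|X|\in D(\mathcal E^\kappa)$, Proposition 1.2 and density imply
$$\mathcal E^\kappa(|X|,\phi)+\alpha\int|X|\phi\le\int|Z|\phi\qquad\text{for all }0\le\phi\in D(\mathcal E^\kappa).$$
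Taking $\phi=S_\alpha k$ with $k\ge0$ yields $|X|\le S_\alpha|Z|$. Iteration and Euler's exponential formula give the semigroup domination.

Finally, for $f\in\mathcal T$ and $Y\in\mathcal H$,
$$\mathcal E_{\rm con}(\nabla f,Y)=\int\Delta f\operatorname{div}Y=-\int\langle\nabla\Delta f,Y\rangle.$$
Thus $(\alpha+\vec\Delta)^{-1}\nabla=\nabla R_\alpha$ on $\mathcal F\cap L^\infty$, and on $\mathcal F$ by density. The commutation of the semigroups follows. ∎

### 4.4. Consequences

*Proof of Theorem 0.2.* Property (P) holds under (A$_2$), and hence so do all conclusions of Theorem 0.1. Part (iii) gives
$$|\nabla P_tf|=|e^{-t\vec\Delta}\nabla f|\le P_t^\kappa|\nabla f|.$$
Moreover, $\mathcal E^\kappa\ge\frac12\mathcal E-\frac c2\|\cdot\|_2^2$ on a core, and hence on $D(\mathcal E^\kappa)$. Inserting this into (0.2) and using $|\nabla|X||\le|\nabla X|$ proves the estimate. ∎

The same argument gives $\nabla X\in L^2$ whenever (A$_1$) holds and $\mathcal E^\kappa\ge\delta\mathcal E-c\|\cdot\|_2^2$ for some $\delta>0$.

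*Proof of Corollary 0.3.* Necessity is Theorem 0.1 for $\kappa'$. Conversely, suppose that the inequality holds on $\mathcal H$. By bilinearity over $\mathcal F_{\rm loc}$ and (N2), it holds on $\mathcal V$.

Let $f\in\mathcal T$. Take the functions $\chi_j$ from the proof of Lemma 4.1 for $X=\nabla f$, in a nest that is also suitable for $\kappa'$. Identity (4.3) holds for $\kappa'$ as well. It shows that $\chi_j|\nabla f|$ is bounded in $D(\mathcal E^{\kappa'})$. Hence (P) holds for $\kappa'$, and Section 4.3 gives (A$_1$) for $\kappa'$. ∎

**Remark 4.3 (Compatibility with [4]).** Under the assumptions of [4], the reverse Poincaré inequality [4, Sec. 4.2.1] shows that $\mathcal T$ is contained in the algebra $\mathrm{Test}(M)$ used there. In our regular fields $g\nabla f$, we may approximate $g$ by $P_tg$. In those of [4], we may approximate $f$ by $\alpha R_\alpha f\in\mathcal T$. Both approximations converge for $\|\cdot\|_{\mathcal H}$, so $\mathcal H=H^{1,2}_\sharp(TM)$.

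The two Ricci measures agree on $\nabla\mathcal T$, and both are bilinear over $\mathrm{Test}(M)$, see [4, Lem. 8.15]. By continuity they coincide.

## Appendix A. Examples

**Example A.1 (Weighted lines).** Let $M=\mathbb R$ and $\mathfrak m=e^{-V}\mathrm dx$, where $V\in W^{1,2}_{\rm loc}(\mathbb R)$. Let $\kappa=V''\mathfrak m$, that is,
$$\langle\kappa,\phi\rangle=\int(V'^2\phi-V'\phi').$$
Then $\mathcal E^\kappa(u)=\int(u'-V'u)^2=\|\operatorname{div}u\|_2^2$. Compactly supported functions are dense in $D(\operatorname{div})$, so $P^\kappa_t$ is generated by $\nabla\operatorname{div}$. Hence $(P_tf)'=P_t^\kappa f'$, and (A$_1$) holds for every such $V$. By (0.2), $\mathbf{Ric}^\kappa=0$, so that $\mathbf{Ric}(X,X)=|X|^2\kappa$.

If $V'$ is not of locally bounded variation, Corollary 0.3 shows that no signed measure satisfies (A$_1$). Such spaces lie outside [4, 10, 15] for every choice of the lower bound.

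If $V$ is bounded, then $\kappa$ is moderate, because $e^{-V}P_t^\kappa e^V$ is sub-Markovian. Take $V(x)=\sin(x^2)$. Choose $w_k$ uniformly bounded in $C^1$, supported in $[k-1,k+3]$, equal to $1$ on $[k,k+1]$, and with $\int e^Vw_k\,\mathrm dx=0$. The compactly supported primitives $f_k$ of $e^Vw_k$ satisfy $\Delta f_k=e^Vw_k'$, so they are bounded in $D(\Delta)$. On the other hand, $f_k''=V'e^V$ on $[k,k+1]$, and thus $\|f_k''\|_2\to\infty$. By the closed graph theorem, some $f\in D(\Delta)$ has $\operatorname{Hess}f\notin L^2$. So $L^2_{\rm loc}$ cannot be replaced by $L^2$ in Theorem 0.1 (i), even for moderate $\kappa$.

**Example A.2 (Cones).** Let $M$ be the Euclidean cone of dimension $n\ge6$ over a round sphere of radius $R>1$. The vertex is polar. Away from it, $\mathrm{Ric}\ge-c\,r^{-2}$ with $c=(n-2)(1-R^{-2})$. Since $c<(n-2)^2/4$, Hardy's inequality shows that $\kappa=-c\,r^{-2}\mathfrak m$ is semibounded.

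On the smooth part, the classical Kato inequality [13, 18] shows that $P_t^\kappa$ dominates the semigroup of the Friedrichs extension of the Hodge Laplacian. As $n\ge4$, the Laplacian is essentially self-adjoint on test functions supported away from the vertex. Hence $\nabla$ intertwines $P_t$ with that semigroup, and (A$_1$) holds.

Let $\varphi$ be a first nonconstant eigenfunction of the sphere, and let $0\le\eta\in C_c^\infty(0,\infty)$ be nonzero. By separation of variables, $P_t(\eta\varphi)$ behaves at the vertex like a positive multiple of $r^a\varphi$, where
$$a(a+n-2)=(n-1)R^{-2},\qquad0<a<1.$$
Its gradient is unbounded. So (A$_1$) fails for every moderate distribution, and this space is not tamed. Theorem 0.1 nevertheless applies to it.
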